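# Bias Detection via Signaling When the Prior Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lin, Procaccia, Ramdas and Shapira showed that a principal who knows an agent's prior can test whether the agent's bias toward that prior exceeds a threshold with $1/p^*$ samples, where $p^*$ is the value of a linear program. We remove the assumption that the prior is known. For every utility function and almost every prior, testing remains possible if and only if the agent can be induced to take at least three actions. If the prior is known to within $\delta$ and the bias is at least $\gamma\ll\delta$ away from the threshold, the sample complexity is then $\Theta(\log(\delta/\gamma)/p^*)$, with the same $p^*$. The leading constants depend only on the number of actions, and this dependence is optimal in both bounds. One algorithm attains the rate with no information about the prior and never errs. We also settle the conjecture of Chen et al. on private types by characterizing the families of types for which bias is testable.

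## 1 Introduction

A trader follows an asset that is either good or bad, and she buys once she believes it is good with probability $2/3$. You show her reports of varying strength. She turns out to buy exactly when the report is at least five times likelier for a good asset than for a bad one. Is she slow to update? She acts like someone with prior $1/2$ who moves only halfway to the Bayesian posterior. But she also acts like a perfect Bayesian with prior $2/7$, and no report can tell the two apart.

Now suppose that she also sells when her belief falls to $1/3$. For a Bayesian, the likelihood ratios that trigger buying and selling differ by a factor of $4$, whatever the prior. For the halfway updater they differ by a factor of $25$. The third action separates her reluctance to update from her pessimism.

Chen et al. [4] introduced the problem of detecting such bias from actions. Their main theorem gives the optimal test when the agent's prior is known. They leave the case of an unknown prior open, and they conjecture that testing is impossible when the agent has a private type that determines both prior and utility. We address both questions.

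**Our approach.** We keep the model of [4]: an agent with bias $w$ mixes their prior, with weight $w$, and their Bayesian posterior. The principal wants to compare $w$ with a threshold $\tau$. We assume only that the prior is within $\delta$ of a reference prior, and we count samples when $|w-\tau|\ge\gamma$.

The agent's choices are governed by a symmetric matrix, and this symmetry yields a formula for $w$ in terms of two indifference hyperplanes. Our algorithm learns neither the prior nor these hyperplanes. It uses the cheapest hyperplane to predict one response of a *twin*, an agent with bias exactly $\tau$ who shares that hyperplane. It then checks the prediction on a second hyperplane.

**Our results.** Let $1/p^*$ be the known-prior optimum of [4], and let $k=\min\{|A|-1,|\Theta|\}$, where $A$ and $\Theta$ are the sets of actions and states. Our main result (Theorem 4.8) describes the sample complexity $T(\delta,\gamma)$ for small $\delta$. When $\delta\ll\gamma$, the value $1/p^*$ survives. When $\gamma\ll\delta$, for almost every reference prior, testing is impossible with two inducible actions, while with three or more

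$$\frac{\log_2(\delta/\gamma)}{2p^*\log_2|A|}-O(1)\;\le\;T(\delta,\gamma)\;\le\;\frac{5k\log_2(\delta/\gamma)}{p^*}+O(1).$$

Each bound is attained up to an absolute constant factor (Proposition 4.10). The upper bound also holds, with $\delta$ replaced by $1$, for an algorithm that is told neither $\gamma$ nor anything about the prior (Theorem 4.9).

In Section 5 we show that "almost every" cannot be improved to "every," and that the conjecture of [4] is true when utilities are unrestricted. For compact semialgebraic families of types we prove a dichotomy: either two agents on opposite sides of $\tau$ can behave identically, or $O(\log(1/\gamma))$ samples suffice (Theorem 5.2).

**Related work.** The linear model of bias comes from economics [5, 6], and signaling follows Kamenica and Gentzkow [9]. Kovach [10] identifies such conservatism from preferences over acts, whereas our decision problem is fixed. From [4] we take the linear program and the idea of moving a signal toward the prior until it produces indifference.

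Pan et al. [14] obtain $\Theta(\log\log T)$ regret for persuading a receiver of unknown bias over $T$ rounds. They also discuss a jointly unknown prior and bias. Their objective is the sender's regret, while ours is to separate the two parameters. We claim no novelty for the observation that a single decision threshold confounds them.

Li and Lin [11, 12] learn the prior of a *Bayesian* receiver by binary search on actions, a primitive that we also use. Bacchiocchi et al. [1] learn to persuade without knowing the prior or the utility. Goldberg and Marmolejo-Cossío [7] learn convex partitions from best-response queries. The learning step in Theorem 5.2 is of this kind, and it uses the classical cutting-plane approach to learning from counterexamples [13].

## 2 Model

**Biased agent.** There are $d=|\Theta|\ge2$ states and a finite set $A$ of actions, with utility vectors $U_a\in\mathbb R^\Theta$. In each round a state is drawn independently from a full-support distribution $\mu_0$. The principal knows $\mu_0$ and $U$, and commits to a signaling scheme $\pi$. We identify a signal $s$ with its nonzero likelihood vector $x=(\pi(s|\theta))_\theta$. A scheme is thus a finite family of nonnegative vectors summing to $\mathbf 1$, and $x$ is sent with probability $\mu_0\cdot x$.

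An *agent* is a pair $z=(\rho,w)$, where $\rho$ is a full-support prior and $w\in[0,1)$. Write $\circ$ for the entrywise product. After signal $x$, the agent's belief is

$$w\rho+(1-w)\frac{\rho\circ x}{\rho\cdot x}=\frac{M_zx}{\rho\cdot x},\qquad M_z=(1-w)\operatorname{diag}(\rho)+w\rho\rho^\top .$$

The matrix $M_z$ is symmetric and positive definite, and $M_z\mathbf 1=\rho$. The agent chooses an action maximizing $x^\top M_zU_a$. Our guarantees hold under arbitrary tie-breaking. An action is *inducible* for $z$ if it is the unique optimum after some signal.

**Assumption 2.1.** Every action is the unique optimum at some belief.

This loses no generality. After duplicates are merged, any other action is weakly dominated by a mixture of the remaining ones, by the minimax theorem. Whenever it is played, a fixed remaining action is also optimal and can be recorded instead. The assumption implies that every *difference* $U_a-U_b$, $a\ne b$, has entries of both signs, and that no three utility vectors are collinear.

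**Bias detection.** Fix $\tau\in(0,1)$ and a full-support reference prior $\rho_0$ at which a unique action $a_0$ is optimal. Put $z_0=(\rho_0,\tau)$. An algorithm chooses schemes adaptively, observes states, signals and actions, and finally declares $w\ge\tau$ or $w\le\tau$.

**Definition 2.2 (sample complexity).** Consider the agents with $\|\rho-\rho_0\|_\infty\le\delta$ and $|w-\tau|\ge\gamma$. Then $T(\delta,\gamma)$ is the infimum, over algorithms that are correct with probability one on all these agents, of the worst-case expected number of rounds.

To *query* $x$ is to repeat the scheme $\{x,\mathbf 1-x\}$ until $x$ is sent and to record the response. This costs $1/(\mu_0\cdot x)$ rounds in expectation. Distances between agents are in the sup norm. Constants $C$, $\delta_0$ and $O(\cdot)$ may depend on $(U,\mu_0,\rho_0,\tau)$, but not on $\delta$, $\gamma$ or the agent.

**Preliminaries.** Let $c_a=U_{a_0}-U_a$, and define

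$$p^*=\max\Big\{\sum_{a\ne a_0}\mu_0\cdot x_a\;:\;x_a\ge0,\ \ \sum_{a\ne a_0}x_a\le\mathbf 1,\ \ x_a^\top M_{z_0}c_a\le0\Big\}.\tag{1}$$

If $p^*=0$, all agents near $z_0$ always play $a_0$, so we assume $p^*>0$. The first part of the next lemma shows that (1) has the same value as the program of [4]. Their Theorem 4.6 states that $1/p^*$ is the optimal sample complexity when the prior is known.

**Lemma 2.3.** *Program (1) has an optimal solution in which $a_0$ and $a$ are both optimal for $z_0$ after each nonzero $x_a$. Moreover, some signal $x$ with $\mu_0\cdot x\ge p^*/k$ makes an action other than $a_0$ optimal for $z_0$.*

*Proof.* Start from an optimal solution. Add to each $x_a$ the least $t_a\mathbf 1$, $t_a\geq 0$, that makes $a_0$ optimal. Then $a_0$ is tied with another action. Divide all vectors by $1+t$, where $t=\sum_a t_a$, and merge them according to the tied action. The new solution is feasible and has value $(p^*+t)/(1+t)\ge p^*$.

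Next, optimize over rescalings $\lambda_ax_a$ with $\lambda\ge0$ and $\sum_a\lambda_ax_a\le\mathbf 1$. A basic optimal solution has at most $k$ nonzero terms, and one of them contributes at least $p^*/k$. ∎

We will also use the identity

$$(1-\tau)M_{(\rho,w)}=(1-w)M_{(\rho,\tau)}+(w-\tau)\rho\rho^\top.\tag{2}$$

## 3 Warm-Up: A Two-State, Three-Action Example

Let the states be Good and Bad, and represent a belief by the probability of Good. The agent sells below $q_1$, buys above $q_2$, and holds in between. Suppose that

$$\tau\rho_0<q_1<\rho_0<q_2<1-\tau(1-\rho_0).$$

The likelihood ratio that moves the belief to $q$ is

$$\ell_q(\rho,w)=\frac{q/(w\rho)-1}{(1-q)/(w(1-\rho))-1}.$$

Its derivative in $\rho$ is negative, and its derivative in $w$ has the sign of $q-\rho$. So a change of prior moves the two critical ratios in the same direction, while a change of bias moves them in opposite directions.

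For a guess $r$ near $\rho_0$, let $\pi_r$ be the scheme with two signals, *up* and *down*, whose likelihood ratios are $\ell_{q_2}(r,\tau)>1$ and $\ell_{q_1}(r,\tau)<1$. For an agent with prior $r$ and bias $\tau$, both signals produce indifference. In particular, $p^*=1$.

**Theorem 3.1.** *In this example, $T(\delta,\gamma)=\log_2(\delta/\gamma)+O(1)$ for $\gamma\le\delta\le\delta_0$.*

*Proof.* Let $r$ range over a fixed small interval around $\rho_0$. There are cutoffs $r_1,r_2$ such that, after *up*, the agent buys if $r<r_2$ and holds if $r>r_2$. After *down*, the agent holds if $r<r_1$ and sells if $r>r_1$. By the derivatives above, for some $\varepsilon=\gamma/C$,

- $w\ge\tau+\gamma$ implies $r_2<\rho-\varepsilon$ and $r_1>\rho+\varepsilon$;
- $w\le\tau-\gamma$ implies $r_1<\rho-\varepsilon$ and $r_2>\rho+\varepsilon$.

Let $J$ be the segment between $r_1$ and $r_2$. Bisect $[\rho_0-\delta,\rho_0+\delta]$, using $\pi_r$ at the midpoint $r$. Each round compares $r$ with one of the two cutoffs, and we keep the half on that cutoff's side. The current interval always meets $J$.

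After $\log_2(\delta/\gamma)+O(1)$ rounds we have a point $\hat r$ within $\varepsilon/2$ of $J$. One of $\hat r\pm\varepsilon$ is interior to $J$. At each of these two guesses, wait for both signals. Holding after both proves $w>\tau$, and trading after both proves $w<\tau$. One of these outcomes occurs at the interior guess.

The lower bound is Lemma 4.1 below, with $m=2$. ∎

## 4 The Cost of an Unknown Prior in the General Case

The main theorem rests on a lower bound, an identification formula and an algorithm. We develop them in that order.

### 4.1 A Logarithmic Lower Bound

Call a signal *$\delta$-live* if, for some agent within $\delta$ of $z_0$, action $a_0$ is not the unique optimum after it. Let $\bar p(\delta)\le 1$ be the supremum, over schemes, of the total probability of $\delta$-live signals.

Clearly $\bar p(\delta)\ge p^*$. Conversely, a live signal satisfies $x^\top M_{z_0}c_a\le C\delta\|x\|_1$ for some $a$. Merging live signals according to $a$ gives a solution of (1) whose last constraints are violated by $O(\delta)$. By compactness, $\bar p(\delta)\to p^*$ as $\delta\to0$.

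**Lemma 4.1.** *Let $m\le|A|$ be the largest number of actions that are simultaneously optimal for $z_0$ after one signal. For $\gamma\le\delta\le\delta_0$,*

$$T(\delta,\gamma)\ge\frac{\log_m(\delta/\gamma)-C}{\bar p(\delta)}.$$

To prove this, draw $\rho$ uniformly from the priors within $\delta$ of $\rho_0$. Let the agents $z^\pm=(\rho,\tau\pm\gamma)$ break ties by a fixed order. A signal *separates* $\rho$ if $z^+$ and $z^-$ respond to it differently.

**Claim 4.2.** *Any fixed signal separates $\rho$ with probability $O(\gamma/\delta)$, uniformly in the signal.*

*Proof.* Normalize $x\cdot\mathbf 1=1$. If $x$ separates $\rho$, then for some difference $c$ the quantity $x^\top M_{(\rho,w)}c$ vanishes at some $w\in[\tau-\gamma,\tau+\gamma]$. Hence $|F(\rho)|\le C\gamma$, where

$$F(\rho)=(1-\tau)\sum_\theta x_\theta c_\theta\rho_\theta+\tau(x\cdot\rho)(c\cdot\rho).$$

We may assume $c\cdot\rho_0\ge0$. Let $\theta$ maximize $c_\theta$, so that $c_\theta>c\cdot\rho_0$, and let $v=e_\theta-\rho_0$. At $\rho_0$,

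$$F+\partial_vF=x_\theta\big((1-\tau)c_\theta+\tau\,c\cdot\rho_0\big)+\tau(x\cdot\rho_0)(c_\theta-c\cdot\rho_0).$$

This is bounded below by a positive constant independent of $x$. The same holds within $\delta_0$ of $\rho_0$. So $e^tF(\rho+tv)$ increases in $t$ at a rate bounded below, and $\{|F|\le C\gamma\}$ has length $O(\gamma)$ on each line in direction $v$. Integrate over these lines and sum over the differences $c$. ∎

*Proof of Lemma 4.1.* For small $\delta_0$, compactness shows that each signal has at most $m$ possible responses among the agents within $\delta_0$ of $z_0$. A signal that is not live has only one.

Fix the algorithm's coins, the states, and the randomness used to draw signals. The possible runs form a tree whose nodes are live signals. Its first $n$ levels contain fewer than $m^n$ nodes. A correct algorithm must send a separating signal before stopping, since otherwise its runs on $z^+$ and $z^-$ coincide.

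Let $N$ be the number of live signals sent to $z^+$. By Claim 4.2, $\Pr[N\le n]\le Cm^n\gamma/\delta$. Summing over $n$ gives $\mathbb E N\ge\log_m(\delta/\gamma)-O(1)$. Each round is live with conditional probability at most $\bar p(\delta)$, so the expected number of rounds is at least $\mathbb EN/\bar p(\delta)$. ∎

### 4.2 Identifying the Bias from Two Hyperplanes

We first exclude a null set of priors.

**Definition 4.3.** An agent $z=(\rho,w)$ with $w>0$ is *regular* if the following hold for all differences $c,c'$, where $\kappa=w(\rho\cdot c)/(1-w)$.

- (R1) $\rho\cdot c\ne0$ and $c^\top M_zc'\ne0$.
- (R2) $(\rho\cdot c')c_\theta\ne(\rho\cdot c)c'_\theta$ whenever $c,c'$ are linearly independent and $(c_\theta,c'_\theta)\ne(0,0)$.
- (R3) $c_\theta+\kappa\ne0$ for all $\theta$, and $\sum_\theta\rho_\theta c_\theta/(c_\theta+\kappa)\ne0$.
- (R4) All agents near $z$ have the same inducible actions.

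**Lemma 4.4.** *For every $U$ and $w\in(0,1)$, the agent $(\rho,w)$ is regular for almost every $\rho$. If $z_0$ is regular, then:*

1. *At some $x^1\in(0,1)^\Theta$ with $\mu_0\cdot x^1>0.9p^*/k$, the optimal actions for $z_0$ are exactly $a_0$ and one other inducible action $a_1$.*
2. *If three actions are inducible, then at some $x^2\in(0,1)^\Theta$ exactly two actions are optimal, and their difference $c'$ is linearly independent of $c=U_{a_0}-U_{a_1}$.*

The proof is in Appendix A.1. Fix these objects, with $c'$ oriented so that $\rho_0\cdot c'>0$. The normals of the two indifference hyperplanes are

$$g(z)=\frac{M_zc}{\rho\cdot c},\qquad g'(z)=\frac{M_zc'}{\rho\cdot c'},\qquad g\cdot\mathbf 1=g'\cdot\mathbf 1=1.$$

For agents near $z_0$, a query $x$ near $x^1$ reveals either $g\cdot x\ge0$ or $g\cdot x\le0$. The same holds for $g'$ near $x^2$.

One hyperplane leaves one degree of freedom. Write $b=w\rho$, so that $w=b\cdot\mathbf 1$. With entrywise division,

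$$g=b\circ(\mathbf 1+c/\kappa),\qquad b=g\circ u(\kappa),\qquad u(\kappa)=\frac{\kappa\mathbf 1}{c+\kappa\mathbf 1}.\tag{3}$$

Conversely, take $(g,\kappa)$ near its value at $z_0$, with $g\cdot\mathbf 1=1$, and put $b=g\circ u(\kappa)$. Then $b\cdot c=\kappa(1-b\cdot\mathbf 1)$, so this $b$ has the given $g$ and $\kappa$. Thus $(g,\kappa)$ are smooth coordinates for the agents near $z_0$. By (R3),

$$w=g\cdot u(\kappa),\qquad\frac{\partial w}{\partial\kappa}=\frac w\kappa\sum_\theta\frac{\rho_\theta c_\theta}{c_\theta+\kappa}\ne0.\tag{4}$$

The second hyperplane removes this freedom.

**Lemma 4.5 (identification).** *Let $z_0$ be regular with at least three inducible actions. Every agent whose pair $(g,g')$ is close enough to that of $z_0$ satisfies*

$$w\rho_\theta=\frac{\lambda c_\theta g'_\theta-c'_\theta g_\theta}{\lambda c_\theta-c'_\theta},\qquad\lambda=\frac{g\cdot c'}{g'\cdot c},$$

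*except that $w\rho_\theta=g_\theta$ when $c_\theta=c'_\theta=0$. In particular, $w\rho$ is a smooth function of $(g,g')$ there.*

*Proof.* Symmetry of $M_z$ gives $(\rho\cdot c)(g\cdot c')=(\rho\cdot c')(g'\cdot c)$. So $\lambda=(\rho\cdot c')/(\rho\cdot c)$. Also,

$$g=b+(1-w)\frac{\rho\circ c}{\rho\cdot c},\qquad g'=b+(1-w)\frac{\rho\circ c'}{\rho\cdot c'}.$$

The terms in $\rho\circ c\circ c'$ cancel in $\lambda c\circ g'-c'\circ g$, leaving $(\lambda c-c')\circ b$. The denominators are nonzero at $z_0$ by (R1) and (R2), and they depend continuously on $(g,g')$. ∎

The lemma does not assume that the agent is near $z_0$. This will let us dispense with the reference prior.

### 4.3 An Algorithm with Four Binary Searches

Throughout this subsection, $z_0$ is regular with at least three inducible actions. Suppose that $(\xi,t)$ are smooth coordinates near $z_0$, where $t$ is a scalar and $\partial w/\partial t\ne0$. The *twin* $z^*$ of an agent $z$ is the nearby agent with the same $\xi$ and bias exactly $\tau$. It depends smoothly on $z$, by the implicit function theorem.

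**Lemma 4.6 (twin test).** *There are $\tilde g\in\{g,g'\}$ and $y\in(0,1)^\Theta$ with the following property for $z$ near $z_0$ and small $\varepsilon$. Given $\tilde g(z^*)\cdot y$ to within $\varepsilon$, two queries either compare $w$ with $\tau$ correctly or are inconclusive. They are conclusive whenever $|w-\tau|>C\varepsilon$. If $\xi=g$, then $\tilde g=g'$.*

*Proof.* By Lemma 4.5, one of $g,g'$ has a nonzero $t$-derivative at $z_0$. Call it $\tilde g$. This derivative is orthogonal to $\mathbf 1$, so it is not a multiple of $\tilde g(z_0)$. We can therefore choose $y$ on the hyperplane $\tilde g(z_0)\cdot y=0$, near the corresponding point $x^1$ or $x^2$, so that $Y=\tilde g\cdot y$ has $\partial Y/\partial t\ne0$.

By the mean value theorem, the ratio $(Y(z)-Y(z^*))/(w-\tau)$ has a known sign and is bounded away from zero. Querying $y-v\mathbf 1$ compares $Y(z)$ with $v$. Do this for $v=\hat Y\pm\varepsilon$, where $\hat Y$ is the given estimate.

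The response $Y(z)\ge\hat Y+\varepsilon$ implies $Y(z)\ge Y(z^*)$. The response $Y(z)\le\hat Y-\varepsilon$ implies $Y(z)\le Y(z^*)$. One of them occurs if $|Y(z)-Y(z^*)|>2\varepsilon$. ∎

We use the coordinates $(g,\kappa)$. By (3), applied to both $c$ and $c'$, the number needed by the twin test is the last of the following four:

$$\begin{aligned}
t_1&=g\cdot x^1, & t_2&=\text{the root of } g\cdot u(t)=\tau \text{ near }\kappa(z_0),\\
t_3&=\frac{g\cdot(u(t_2)\circ c')}{1-\tau},\qquad & t_4&=g\cdot\big(u(t_2)\circ(\mathbf 1+c'/t_3)\circ y\big)=g'(z^*)\cdot y .
\end{aligned}$$

All four depend only on $g$, so they can be found by queries near the cheap signal $x^1$.

**Algorithm 1.** The input is a radius $\eta$ with $\|z-z_0\|_\infty\le\eta$. Let $\varepsilon_j=\eta2^{-j^2}$, and fix constants $\sigma,C_1,\dots,C_4$ as below. Initialize each $\hat t_i$ to the value of $t_i$ for $z_0$. In phase $j=1,2,\dots$:

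1. For $i=1,\dots,4$, bisect the interval $\hat t_i\pm C_i\varepsilon_{j-1}$ down to length $\varepsilon_j$, and let $\hat t_i$ be the final midpoint. To compare $t_1$ with $t$, query $x^1-t\mathbf 1$. To compare $t_i$ with $t$ for $i\ge2$, query $x^1-\hat t_1\mathbf 1+\sigma f_i(t)$, where
$$f_2(t)=u(t)-\tau\mathbf 1,\qquad f_3(t)=\frac{u(\hat t_2)\circ c'}{1-\tau}-t\mathbf 1,\qquad f_4(t)=u(\hat t_2)\circ(\mathbf 1+c'/\hat t_3)\circ y-t\mathbf 1.$$
2. Run the twin test with estimate $\hat t_4$ and error $C_4\varepsilon_j$. Stop if it is conclusive.

**Lemma 4.7.** *For small enough $\eta$, Algorithm 1 is correct on every agent within $\eta$ of $z_0$. For $w\neq\tau$, put $\Lambda=\log_2(\eta/|w-\tau|)$. The expected number of rounds is at most*

$$\frac{4k\Lambda}{0.9p^*}+O(\sqrt\Lambda+1).$$

*Proof.* The vectors $f_i$ are bounded while their arguments stay in a fixed neighborhood of their values at $z_0$. Choose $\sigma>0$ so small that, for small $\eta$, every query in step 1 is near $x^1$ and is sent with probability at least $0.9p^*/k$.

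Comparisons with $t_1$ are exact. For $i\ge2$, a query reveals the weak sign of $(t_1-\hat t_1)+\sigma\,g\cdot f_i(t)$. By (4) and smoothness, this compares $t_i$ with $t$ up to an error of at most $C\sum_{h<i}|\hat t_h-t_h|$.

In a bisection whose comparisons have error $e$, the target stays within $e$ of the current interval. Choose $C_i\ge1+C\sum_{h<i}C_h$, and large enough that the initial error is at most $C_i\eta$. By induction, $|\hat t_i-t_i|\le C_i\varepsilon_j$ after phase $j$. For small $\eta$, all arguments stay in the fixed neighborhood.

By Lemma 4.6, the algorithm is correct and stops by phase $\sqrt\Lambda+O(1)$. Each bisection in phase $j$ makes $2j+O(1)$ queries. So step 1 makes $4\Lambda+O(\sqrt\Lambda+1)$ queries in total. Step 2 makes $O(\sqrt\Lambda+1)$ queries, each of constant expected cost. ∎

### 4.4 The Sample Complexity

**Theorem 4.8 (main theorem).** *There are $C,\delta_0>0$ such that the following hold, with $L=\log_2(\delta/\gamma)$.*

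1. *If $\delta\le\gamma/C$, then $T(\delta,\gamma)\le1/p^*$. In this range, $T(\delta,\gamma)\to1/p^*$ as $\gamma\to0$.*
2. *If $\gamma\le\delta\le\delta_0$, then $T(\delta,\gamma)\ge L/(2p^*\log_2|A|)-C$.*
3. *If $z_0$ is regular with exactly two inducible actions and $C\gamma\le\delta\le\delta_0$, then $T(\delta,\gamma)=\infty$.*
4. *If $z_0$ is regular with at least three inducible actions and $\gamma\le\delta\le\delta_0$, then $T(\delta,\gamma)\le5kL/p^*+C$.*

*Proof.* For part 1, use the solution from Lemma 2.3, which is the scheme of [4], until a nonzero $x_a$ is sent. Apply (2) at the prior $\rho_0$. If $w\ge\tau+\gamma$, then $a_0$ beats every other action by $\Omega(\gamma)$. If $w\le\tau-\gamma$, then $a$ beats $a_0$ by $\Omega(\gamma)$. Moving the prior changes these margins by $O(\delta)$, so the response decides the test.

Conversely, distinguishing the agents $(\rho_0,\tau\pm\gamma)$ requires a $\gamma$-live signal. Hence $T(\delta,\gamma)\ge1/\bar p(\gamma)$, which tends to $1/p^*$.

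Part 2 follows from Lemma 4.1, with $\delta_0$ so small that $\bar p(\delta_0)\le2p^*$.

For part 3, fix $g=g(z_0)$ and vary $\kappa$. By (4), this curve contains agents with biases $\tau+\gamma$ and $\tau-\gamma$ within $O(\gamma)$ of $z_0$. By (R4), one of $a_0,a_1$ is optimal for them after every signal, and the sign of $g\cdot x$ determines which. So they can respond identically forever.

For part 4, we first localize $w$. Query $x^\pm=x^1\pm C'\delta\mathbf 1$, where $C'$ is a large constant. For every admissible prior and bias $\tau$, action $a_0$ is uniquely optimal at $x^+$, and $a_1$ is uniquely optimal at $x^-$. The margin between these two actions is $O(\delta)$ at both signals.

By (2), a response other than $a_0$ at $x^+$ proves $w<\tau$, and the response $a_0$ at $x^-$ proves $w>\tau$. If neither occurs, (2) gives $|w-\tau|=O(\delta)$. Now run Algorithm 1 with $\eta=O(\delta)$. Since $\Lambda\le L+O(1)$ and $4/0.9<5$, Lemma 4.7 gives the bound. ∎

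The reference prior serves only to start the search, and the principal can do without it.

**Theorem 4.9.** *There is an algorithm, given only $U$, $\mu_0$ and $\tau$, with the following properties.*

1. *It never gives a wrong answer, for any agent.*
2. *It terminates on every regular agent with $w\ne\tau$ and at least three inducible actions.*
3. *For every regular $z_0=(\rho_0,\tau)$ with at least three inducible actions, and all agents near $z_0$ with $w\ne\tau$, its expected number of rounds is at most $(5k/p^*)\log_2(1/|w-\tau|)+C$.*

The factors $k$ and $1/\log|A|$ in Theorem 4.8 are both necessary.

**Proposition 4.10.** *There is an absolute constant $C_0$ such that, for every sufficiently large $|A|$, each of the following holds for all $\gamma\le\delta\le\delta_0$ on some regular instance in which all actions are inducible.*

1. *$k=|A|-1$ and $T(\delta,\gamma)\ge kL/(48p^*)-O(1)$.*
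2. *$T(\delta,\gamma)\le C_0L/(p^*\log_2|A|)+O(1)$.*

These two results are proved in Appendices A.2 and A.3.

## 5 Characterization of the Testability of Bias with Private Types

We now drop regularity and allow the utility to be private as well.

Regularity cannot simply be deleted from part 4 of Theorem 4.8. Take three states and the utility vectors $0$, $-c$, $-c'$, where $c=(6,-2,-1)$ and $c'=(-2,6,-1)$. For every $\beta\in(0,2/3)$, the agent with $w\rho=(1/6,1/6,\beta)$ has

$$g=(7/6,-1/6,0),\qquad g'=(-1/6,7/6,0).$$

All three actions are inducible, and these agents have the same optimal actions after every signal. Yet their bias $1/3+\beta$ ranges over $(1/3,1)$.

With private utilities, such confounding is always present. The next proposition confirms the conjecture of [4]. It uses the simple fact that an affine distortion of beliefs can be absorbed into the utility, which is in the spirit of de Clippel and Zhang [5].

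**Proposition 5.1.** *For every $(\rho,U,w)$ and every $(\rho',w')$, there is a utility $U'$ such that $(\rho',U',w')$ and $(\rho,U,w)$ have the same optimal actions after every signal.*

*Proof.* Take $U'_a=M_{(\rho',w')}^{-1}M_{(\rho,w)}U_a$. ∎

So two types already suffice for impossibility. With $\rho'=\rho$, the construction shows that an uncertainty of order $\gamma$ about the utility defeats every test, even when the prior is known.

It remains to decide which restricted families can be tested. Let $Z$ be a compact semialgebraic set of triples $(\rho,U,w)$, each with $\rho$ of full support, $w<1$, and distinct utility vectors. For example, $Z$ may be a finite union of polytopes of such triples. Let $T_Z(\gamma)$ be the sample complexity over the members of $Z$ with $|w-\tau|\ge\gamma$. Call two members *confounded* if they have a common optimal action after every signal.

**Theorem 5.2 (characterization).**

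1. *$T_Z(\gamma)$ is finite if and only if no member with $w\ge\tau+\gamma$ is confounded with a member with $w\le\tau-\gamma$.*
2. *If $T_Z(\gamma)$ is finite for all $\gamma>0$, then $T_Z(\gamma)=O(\log(1/\gamma))$ as $\gamma\to0$.*

The proof is in Appendix B. By Lemma 4.1, the rate in part 2 is optimal whenever $Z$ contains, for one fixed utility, a neighborhood of some $z_0$ with $p^*>0$, regular or not.

## 6 Discussion

The value $p^*$ of [4] continues to govern bias detection when the prior is unknown. Outside a null set of priors, the price of not knowing the prior is a third action and a logarithmic factor.

Our results have two main limitations. First, we determine the exact leading constant only in the setting of Theorem 3.1. Proposition 4.10 shows that $p^*$ and $|A|$ do not determine it in general, so an exact answer must use finer information about the instance.

Second, the additive constants and $\delta_0$ depend on the instance and may deteriorate near nonregular priors. Algorithm 1 needs only $O(d)$ arithmetic operations per query once it is set up. We do not claim polynomial running time for Theorems 4.9 and 5.2, and efficient versions of them remain open. So does the extension to nonlinear models of bias, where the symmetry behind Lemma 4.5 need not hold.

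## A Missing Proofs from Section 4

### A.1 Proof of Lemma 4.4

**Regularity is generic.** Each of (R1)–(R3) excludes the zeros of finitely many rational functions of $\rho$. We check that none vanishes identically.

- The functions $\rho\cdot c$ and $c_\theta+\kappa$ are nonconstant.
- Suppose $c^\top M_zc'$ vanishes identically. Evaluating at the vertices of the simplex gives $c\circ c'=0$. Then $(\rho\cdot c)(\rho\cdot c')\equiv0$, which is impossible.
- In (R2), the vector $c_\theta c'-c'_\theta c$ is nonzero by independence.
- In the sum in (R3), drop the terms with $c_\theta=0$. At a full-support prior with $\rho\cdot c=0$, what remains is positive.

For (R4), the beliefs reachable by strictly positive signals are exactly those with $\nu>w\rho$ coordinatewise. So $a$ is inducible if and only if $w\rho$ lies in

$$O_a=\{b\in\mathbb R^\Theta:\ b<\nu\text{ for some belief }\nu\text{ at which }a\text{ is uniquely optimal}\}.$$

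This set is open and convex, and it meets the hyperplane $\{b\cdot\mathbf 1=w\}$. Its boundary therefore meets that hyperplane in the relative boundary of a convex set [3, §6], which is null. Away from these boundaries, (R4) holds.

**The two ties.** Let $z_0$ be regular. By Lemma 2.3, some $a\ne a_0$ is optimal at a signal $x$ with $\mu_0\cdot x\ge p^*/k$. The resulting belief satisfies $\nu>w\rho_0$ for $w$ slightly below $\tau$. Beliefs at which $a$ is uniquely optimal lie arbitrarily close to $\nu$. So $a$ is inducible for $(\rho_0,w)$, and hence for $z_0$ by (R4).

By convexity, $a$ is uniquely optimal at points of $(0,1)^\Theta$ arbitrarily close to $x$. Action $a_0$ is uniquely optimal near $\mathbf 1$. Three-way ties lie in finitely many subspaces of codimension two, because no three utility vectors are collinear. A generic segment between these two neighborhoods avoids those subspaces. It enters the region of $a_0$ at the required point $x^1$.

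For $x^2$, follow a generic segment from the region of $a_0$ to that of a third inducible action. At the point where it first leaves the regions of $a_0$ and $a_1$, exactly one of these two actions is tied with exactly one other action. Non-collinearity gives the independence of $c$ and $c'$. ∎

### A.2 Proof of Theorem 4.9

Call an agent *good* if it is regular and has at least three inducible actions. Lemmas 4.4 and 4.5 apply at every good agent, with its own bias in place of $\tau$.

**Certificates.** Let $\bar z$ be good, and let $N$ be a neighborhood of $\bar z$. We construct a finite list of signals with prescribed responses, such that all agents near $\bar z$ comply and every complying agent lies in $N$.

Choose linearly independent $y_1,\dots,y_{d-1}$ near $x^1$ on the hyperplane $g(\bar z)\cdot y=0$. For a small $s>0$, prescribe $a_0$ at $y_i+s\mathbf 1$ and $a_1$ at $y_i-s\mathbf 1$. Agents near $\bar z$ comply, since these preferences are strict for $\bar z$.

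For any complying agent $z$, the nonzero vector $h=M_zc$ satisfies $|h\cdot y_i|\le s\,h\cdot\mathbf 1$. Since $y_1,\dots,y_{d-1},\mathbf 1$ form a basis, $h\cdot\mathbf 1>0$, and $g(z)$ is within $O(s)$ of $g(\bar z)$. Do the same at $x^2$. By Lemma 4.5, $z\in N$ once $s$ is small enough.

**The algorithm.** Assign a closed neighborhood $N$ to each good agent $\bar z$ as follows.

- If its bias differs from $\tau$, choose $N$ strictly on one side of $\tau$.
- Otherwise, choose a ball on which Lemma 4.7 applies. Make its radius $\eta$ so small that the default action is constant on it and $\bar p(\eta)\le1.05p^*$, both values being computed at $\bar z$.

Each certificate is passed on an open neighborhood of its center. By the Lindelöf property, countably many of these neighborhoods cover all good agents. The algorithm tries the corresponding certificates in order. At the first one that is passed, it either answers immediately or runs Algorithm 1. This proves parts 1 and 2.

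For part 3, some certificate is passed by all agents near $z_0$. So only a fixed finite number of certificates are tried, at cost $O(1)$. An agent close enough to $z_0$ lies in one of their closed sets $N$ only if $z_0$ does too.

Such an $N$ is a ball of the second kind, and the value $p^*$ at $z_0$ is at most $1.05$ times the value at its center. Since $4\cdot1.05/0.9<5$, Lemma 4.7 completes the proof. ∎

### A.3 Proof of Proposition 4.10

**Part 1.** Let $k\ge2$ and $\Theta=\{0,\dots,k\}$. Let $\mu_0$ be uniform and $\tau=1/4$. For a small $\zeta>0$, put

$$q=1-\frac{\tau k}{k+1}-\zeta>\frac12,\qquad U_{a_0}=0,\qquad U_{a_i}=e_i-q\mathbf 1\quad(1\le i\le k).$$

Take $\rho_0$ within $\zeta$ of uniform with $z_0$ regular, and take $\delta_0\ll\zeta$. Write $\ell_i=1-x_i\rho_i/(x\cdot\rho)$. Then $a_i$ is optimal exactly when

$$(1-w)\ell_i\le1-q-w(1-\rho_i).\tag{5}$$

Near $z_0$, the right side lies in $(0,2\zeta]$. So revealing state $i$ induces $a_i$, and $p^*\ge k/(k+1)\ge2/3$.

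Every live signal has $\ell_i=O(\zeta)$ for exactly one $i$, which we call its *index*. For small $\zeta$, it satisfies $x\cdot\mathbf 1\le2x_i$. Hence signals of index $i$ have total probability at most $2/(k+1)$ in any scheme.

For such a signal, (5) takes the form $\rho_i\ge\varphi_x(\rho,w)$, where $\varphi_x=1-(1-q-(1-w)\ell_i)/w$. This function is $O(1)$-Lipschitz in $w$. Its Lipschitz constant in $\rho$ tends to zero with $\zeta$, uniformly in $x$, because $\nabla_\rho\ell_i=O(\ell_i)$.

Draw $\rho_1,\dots,\rho_k$ independently and uniformly from intervals of length $s_0=\delta/k$ centered at the reference prior. Let $n=4k$ and $B=2^{2n}$. Repeatedly divide each interval into $B$ equal parts. The products of these parts are *cells*, of side $s_l=s_0B^{-l}$ at level $l$.

Choose $\zeta$ so small that $\varphi_x(\cdot,\tau)$ varies by at most $s_{l+1}/2$ on each level-$l$ cell. Consider only the levels at which changing $w$ from $\tau$ by $\gamma$ changes $\varphi_x$ by at most $s_{l+1}/2$. There are $L/(8k)-O(1)$ of them.

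Divide the run on $z^\pm=(\rho,\tau\pm\gamma)$ into phases, one per level. In phase $l$, evaluate $\varphi_x(\cdot,\tau)$ at the center of the level-$l$ cell containing $\rho$. A signal of index $i$ is *critical* if this value is within $s_{l+1}$ of the level-$(l+1)$ interval containing $\rho_i$. A given signal is critical for at most four of the $B$ subintervals.

A noncritical signal gets the same response from $z^+$ and $z^-$, and that subinterval determines the response. The first critical signal ends the phase and is carried, still unanswered, into the next one. So the algorithm cannot stop during these phases. Moreover, at the start of phase $l$, conditional on the history and the level-$l$ cell, $\rho$ is uniform on that cell.

Fix the randomness of the run and all subintervals except the $i$th. The first $n$ signals of index $i$ in the phase lie in a binary tree with fewer than $2^n$ nodes. One of them ends the phase with probability at most $4\cdot2^n/B$. The sum of these probabilities over $i$ is at most $1/4$.

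In $R=k(k+1)/2$ new rounds, the number of signals of index $i$ is dominated by a binomial variable with mean $k$. By Chebyshev's inequality, it reaches $n$ with probability at most $1/(9k)$. So a phase lasts at least $R$ rounds with probability at least $1-1/4-1/9>1/2$. Summing over phases gives

$$T(\delta,\gamma)\ge\frac{(k+1)L}{32}-O(1)\ge\frac{kL}{48p^*}-O(1).$$

**Part 2.** Take three states, uniform $\mu_0$ and $\tau=1/2$. Let the $n=|A|$ utility vectors be the vertices of a regular polygon centered at the origin of $\mathbf 1^\perp$. Choose $\rho_0$ very close to uniform, with $z_0$ regular. All actions are then inducible.

Use signals with $x\cdot\mathbf 1=3/2$, each of which is sent with probability $1/2$. Let $\xi(z)$ be the one proportional to $M_z^{-1}\mathbf 1$, after which the agent's belief is uniform.

At the uniform prior, $M_z$ acts on $\mathbf 1^\perp$ as a positive scalar. So for $z$ close enough to the uniform prior and bias $\tau$, the response to $x$ reveals the direction of $x-\xi(z)$ to within $2\pi/n$.

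Suppose $\xi(z)$ lies in a known disc of radius $r$. Query two points at distance $10r$ from its center, in orthogonal directions. The responses confine $\xi(z)$ to two transversal strips, and hence to a disc of radius at most $C_1r/n$, where $C_1$ is absolute.

First localize $w$ as in the proof of Theorem 4.8, so that $r=O(\delta)$. For large $n$, an absolute constant times $L/\log_2n$ rounds, plus $O(1)$, then determine $\xi(z)$ to within any fixed multiple of $\gamma$.

With $t=(1-w)/(w\rho\cdot\xi)$, uniformity of the belief reads

$$w\rho_\theta=\frac1{3(1+t\xi_\theta)}.$$

Thus $(\xi,t)$ are smooth coordinates with $\partial w/\partial t<0$. The twin is a smooth function of $\xi$, so Lemma 4.6 finishes the test with two more queries. Since $p^*\le1$, the bound follows. ∎

## B Proof of Theorem 5.2

We use two published results.

- *Grünbaum's inequality* [8]: a halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.
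- *The Łojasiewicz inequality* [2, §2.6]: if $f,D$ are continuous semialgebraic functions on a compact semialgebraic set, and $f$ vanishes wherever $D$ does, then $|f|^N\le C|D|$ for some $N$ and $C$.

For $z\in Z$, let $H(z)$ be the matrix with rows $H_a=M_{(\rho,w)}U_a$. Put $R_z(a,x)=\max_b(H_b-H_a)\cdot x$, and define

$$D(z,z')=\max_{x\in\Delta(\Theta)}\min_a\big(R_z(a,x)+R_{z'}(a,x)\big).$$

The function $D$ is continuous and semialgebraic. It vanishes exactly on confounded pairs.

**Claim B.1.** *For small $\eta$, there is a procedure with $O(\log(1/\eta))$ queries after which any two members of $Z$ consistent with the responses satisfy $D\le C\eta^{1/(d-1)}$.*

*Proof.* By compactness, $\|H_a-H_b\|_2\ge\beta>0$ for all $a\ne b$ throughout $Z$. Cover $H(Z)$ by finitely many Euclidean balls of radius $\beta/8$ centered in $H(Z)$. For each ball in turn, start from the concentric ball of radius $\beta/4$ as the current convex body, and iterate the following step.

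Let $\hat H$ be the centroid of the body. For every $a$, query all vertices of

$$P_a=\{x\in\Delta(\Theta):(\hat H_a-\hat H_b)\cdot x\ge\eta\text{ for all }b\ne a\}.$$

The number of vertices is bounded in terms of $d$ and $|A|$. If every vertex of every $P_a$ receives the response $a$, stop. Otherwise some vertex $x$ of some $P_a$ receives a response $b\ne a$. Intersect the body with the halfspace

$$\{\tilde H:(\tilde H_a-\tilde H_b)\cdot x\le(\hat H_a-\hat H_b)\cdot x\}.$$

This halfspace contains the ball of radius $\eta/2$ around the true matrix. By Grünbaum's inequality, if we started from a covering ball that contains the true matrix, we stop within $O(\log(1/\eta))$ steps. Abandon any ball after that many steps.

At termination, convexity shows that $a$ is optimal throughout $P_a$ for every consistent member. The complement of $\bigcup_aP_a$ lies in the slabs $|(\hat H_a-\hat H_b)\cdot x|<\eta$. These have measure $O(\eta)$ in the simplex, because $\|\hat H_a-\hat H_b\|_2\ge\beta/2$.

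Hence every $x$ is within $O(\eta^{1/(d-1)})$ of some $P_a$. Since $R_z$ is uniformly Lipschitz in $x$, the claim follows. ∎

Each query costs at most $1/\min_\theta\mu_0(\theta)$ rounds in expectation.

For part 1, a confounded pair on opposite sides of the gap can break ties identically, so no test exists. If there is no such pair, compactness bounds $D$ away from zero on opposite pairs. Apply Claim B.1 with a small enough $\eta$. All consistent members with $|w-\tau|\ge\gamma$ then lie on the same side of $\tau$, and we output that side.

For part 2, apply the Łojasiewicz inequality on $Z\times Z$ with

$$f(z,z')=\max\{0,\min(w-\tau,\tau-w')\}.$$

By part 1, $f$ vanishes wherever $D$ does. So $D\ge\gamma^N/C$ on opposite pairs. It therefore suffices to take $\eta$ equal to a small constant times $\gamma^{N(d-1)}$, which costs $O(\log(1/\gamma))$ rounds. ∎
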